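# Limits of Dynamic Graph Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular path queries can be maintained under edge modifications by first-order update formulas. Muñoz, Vortmeier and Zeume asked whether this extends to nested regular expressions, and in particular to $(a[bc])^*$. We prove unconditionally that it does not if the auxiliary data is *generic*, that is, independent of the names of the nodes. The data may have any arity and need not be computable. The updates may be arbitrary $\mathrm{AC}^0$ circuits, or formulas with arbitrary aggregates.

We then classify all forward monadic Datalog queries, which include all nested regular expressions without inverses. For generic programs with aggregates, the optimal product of arity and update depth is $\Theta(1)$, $\Theta(\log n)$ or $n^{\Theta(1)}$. Queries of the first kind are in DynFO. Those of the second and third kind are as hard to maintain as all of NL and all of P, respectively, even for non-generic programs with precomputation. We also show that reachability in the product of an acyclic labeled graph and an undirected labeled path is NL-hard in this sense.

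## 1 Introduction

A database system that has to keep the answer to a recursive query up to date usually materializes further views and refreshes all of them after each change. One would like the refresh to need no recursion. This idea was formalized by Dong, Su and Topor [10] and by Patnaik and Immerman [19]. Their class DynFO contains the queries that can be maintained by first-order update formulas with the help of auxiliary relations.

Reachability is in DynFO [4], and therefore so are regular path queries. Muñoz, Vortmeier and Zeume [18] began to study richer graph query languages. Two of their three open problems concern products of labeled graphs and more expressive languages such as nested regular expressions. Their test case for the latter is $(a[bc])^*$, which asks for an $a$-path such that a $bc$-path starts at every node it enters. The similar query $(a[b])^*$ reduces easily to reachability.

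Negative answers to such questions are hard to obtain. No polynomial-time query is known to lie outside DynFO with polynomial-time precomputation. The known lower bounds restrict the arity of the auxiliary relations, the logic that defines them, or the quantifiers in the updates. Here we restrict the auxiliary data in only one way: it must be the result of a *query*, so renaming the nodes just renames the data. This covers all views defined in Datalog, in second-order logic, or by counting and arithmetic.

**Goal.** *Determine which graph queries can be maintained without recursion when arbitrary queries may be materialized.*

**Contributions.** We first show that generic auxiliary data of arity $k$ does not suffice for $(a[bc])^*$, even on acyclic graphs under $O(k)$ insertions:

- For fixed $k$, polynomial-size update circuits need depth $\Omega(\log n/\log\log n)$. They may use an order, arithmetic, and counting modulo a prime.
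- Update formulas with arbitrary aggregates need depth $d$ with $kd=\Omega(\log n)$. This trade-off is tight.

We then prove a trichotomy for forward monadic Datalog. It is governed by the shape of the minimal trees that satisfy a query.

| Class of the query | Example | Optimal $kd$ with generic data | With unrestricted data |
|---|---|---|---|
| thin | $(a[b])^*$ | $\Theta(1)$ | in DynFO |
| nested | $(a[bc])^*$ | $\Theta(\log n)$ | as hard as NL |
| branching | and-or reachability | $n^{\Theta(1)}$ | as hard as P |

Finally, products of acyclic labeled graphs are handled in [18]. We show that replacing one factor by an undirected path makes the problem as hard as NL.

We do not prove that $(a[bc])^*$ lies outside DynFO when the auxiliary data may depend on node names. In that setting we obtain completeness only.

The main tool is a family of graphs $G_y$, indexed by vectors $y$, which are all isomorphic. Every entry of every generic $k$-ary view of $G_y$ depends on at most $k$ coordinates of $y$. Yet after $4k+1$ fixed insertions, the query tests the sum of all coordinates.

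**Related work.** Dong and Su studied programs whose auxiliary relations are determined by the current database [8], and proved arity lower bounds [9]. Lower bounds for SQL-like updates with severely restricted auxiliary data appear in [7]. The closest results to ours are those of Grädel and Siebertz [11], where the initialization is definable in a fixed logic, and of Zeume and Schwentick [23], where it is invariant under isomorphisms but the updates are quantifier-free. See [3] for recent upper bounds.

Our construction combines the parity gadgets of Cai, Fürer and Immerman [2] with random linear forms. Part of the analysis is a bijection game in the sense of Hella [12]. Lutz and Sabellek [16] classified the *static* complexity of essentially the same queries by the depth and pathwidth of minimal trees. We follow their approach of extracting gadgets from such trees, but our first boundary lies elsewhere, since thin queries can be NL-complete. The completeness proofs use the idea from [17, 19] of letting one input bit control many edges. Bouyer and Jugé [1] proved a result of this kind for Dyck reachability.

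**Outline.** Section 2 fixes the models and query languages. Section 3 proves the lower bounds and Section 4 the trichotomy. Section 5 treats non-generic programs and product graphs. We conclude in Section 6.

## 2 Preliminaries

**Dynamic complexity framework.** A *graph* $G=(V,E)$ has edges $E\subseteq V\times\Sigma\times V$ over a fixed finite alphabet $\Sigma$. We write $n=|V|$. A *modification* inserts or deletes one edge. A dynamic program stores auxiliary data, part of which is the answer to the query. After each modification it computes the new data from the old data, the graph and the modified edge.

For DynFO the graph is initially empty, the auxiliary data consists of relations, and initialization and updates are first-order. The class $\mathrm{DynFO}^+$ also allows a polynomial-time initialization on the ordered domain [19].

**Generic programs.** Fix a set $U$ of values that contains $0$ and $1$ and is closed under forming finite tuples and multisets.

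**Definition 1.** A *generic view* of arity $k$ assigns to each graph $G$ a function $f^G\colon V^k\to U$ such that $f^{G'}(\pi\bar u)=f^G(\bar u)$ for every isomorphism $\pi\colon G\to G'$.

Values may be of any size. The edge relations and equality are generic views. So are the walk counts of [14] and the modular matrix inverses of [6]. A chosen spanning tree is not.

*Aggregate terms* (cf. [13]) have variables that range over nodes. They are built from atoms $f(\bar x)$, $E_\sigma(x,x')$ and $x=x'$ by two operations:

- applying an arbitrary function $U^m\to U$ to $m$ terms;
- forming $\mathrm{Agg}_x\,\varphi$, the multiset of the values of $\varphi$ as $x$ ranges over $V$.

The *depth* of a term is the nesting depth of $\mathrm{Agg}$. Quantifiers, sums, products and minima all take depth one.

**Definition 2.** A *generic program* of arity $k$ starts from an arbitrary graph, with finitely many generic views of arity at most $k$ as its auxiliary data. It may depend on $n$.

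- In an *aggregate program* of depth $d$, each auxiliary function is updated by an aggregate term of depth at most $d$. The term depends on the kind and label of the modification and has its endpoints as parameters. The *cost* of the program is $kd$.
- In a *circuit program* of depth $d$, we have $V=\{1,\dots,n\}$ and the state is a bit string of polynomial length. Initially it lists the graph and the views. For each modification, the state is updated by a polynomial-size circuit of depth $d$ with AND, OR, NOT and $\mathrm{MOD}_q$ gates of unbounded fan-in, for a fixed prime $q$.

We always take $k\ge2$ and $d\ge1$. In a circuit program only the initial state has to be generic. A DynFO-program whose auxiliary relations always equal fixed queries of the current graph yields a circuit program of constant depth, even if its formulas use built-in arithmetic.

**Query languages.** A *forward query* is a monadic Datalog program with a goal predicate and rules of the forms
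$$P(x)\leftarrow P_1(x),\dots,P_m(x)\quad(m\ge0)\qquad\text{and}\qquad P(x)\leftarrow E_\sigma(x,x'),\,P'(x').$$
It selects the nodes at which the goal predicate is derived.

*Nested regular expressions* (NREs) [20], here without inverses, extend regular expressions by tests. The test $[r]$ relates a node to itself if some $r$-path starts there. For an NRE $r$ and a fresh label $\#$, let $\langle r\rangle$ select the nodes at which an $r\#$-path starts. The usual translation of expressions into rules shows that $\langle r\rangle$ is a forward query.

**Fact 3.** *In each of the models above, programs for $r$ and for $\langle r\rangle$ can be converted into each other. Arity and depth increase by at most a constant.*

*Proof.* We have $\langle r\rangle(x)\equiv\exists x'\exists x''\,(r(x,x')\wedge E_\#(x',x''))$. Conversely, run one copy of the program for $\langle r\rangle$ for each node $x'$, on the graph with an added $\#$-loop at $x'$. ∎

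**Rule systems.** Our hard instances are described independently of the query. A *rule system* $H$ has finitely many *atoms*, *switches* and *rules*, together called its *objects*. One atom is the *goal*. With atoms $\alpha,\beta,\gamma$ and a switch $s$, there are four kinds of rules:
$$\alpha\leftarrow\ \ (\textit{fact}),\qquad \alpha\leftarrow\beta\ \ (\textit{unary}),\qquad \alpha\leftarrow\beta,s\ \ (\textit{guarded}),\qquad \alpha\leftarrow\beta,\gamma\ \ (\textit{binary}).$$
The dependencies between atoms must be acyclic. The system is *linear* if it has no binary rule. Given the set of switches that are *on*, derivability is defined as usual, where a guarded rule may be used only if its switch is on.

Suppose we fix a gadget graph for each kind of rule, a switch gadget and a top gadget. They turn $H$ into a graph $G(H)$ consisting of:

- one node for each atom;
- for each switch, a copy of the switch gadget, in which one designated edge is missing;
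- for each rule, a copy of the gadget of its kind, whose distinguished nodes are identified with the atoms of the rule and, for a guarded rule, with a designated node of its switch;
- a copy of the top gadget, with one node identified with the goal and another node called the *root*.

To turn a switch on is to insert its missing edge. Every node *belongs* to exactly one object or to the top gadget, where identified nodes belong to their atom or switch. A goal-preserving isomorphism of rule systems induces an isomorphism of their graphs that fixes the nodes belonging to the top gadget.

**Definition 4.** A unary query *simulates* a class of rule systems if there are gadgets such that the following holds for every $H$ in the class and every set of switches turned on. The graph is acyclic, and the root is selected if and only if the goal is derivable. This must remain true when isolated nodes are added.

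**Example 5.** The query $\langle(a[bc])^*\rangle$ simulates linear systems. A switch consists of two nodes $s,s'$ with missing edge $(s,c,s')$. Every rule attaches a private $bc$-path to its head $\alpha$. In addition:

- a fact attaches a $\#$-edge to $\alpha$;
- a unary rule adds $(\alpha,a,\beta)$;
- a guarded rule adds a private node $x$ and the edges $(\alpha,a,x)$, $(x,a,\beta)$ and $(x,b,s)$.

The top gadget is an $a$-edge from the root to the goal.

## 3 Lower Bounds for Generic Programs

**Theorem 6.** *Let $Q$ be a query that simulates linear rule systems.*

*(a) Every circuit program of fixed arity for $Q$ has depth $\Omega(\log n/\log\log n)$.*

*(b) Every aggregate program for $Q$ has cost $\Omega(\log n)$.*

*(c) If $Q$ simulates all rule systems, then every aggregate program for $Q$ has cost $\Omega(n^{1/9})$.*

*For arity $k$, these bounds hold already on acyclic graphs under $4k+1$ insertions.*

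Together with Fact 3 and Example 5 this settles the test case of [18] for generic auxiliary data.

**Corollary 7.** *No generic program of constant arity and constant depth maintains $(a[bc])^*$. In particular, there is no DynFO-program for it, with or without arithmetic, whose auxiliary relations are queries of the current graph.*

### 3.1 Hiding a sum from all generic views

Fix a prime $p$. A *sum circuit* is an acyclic network on a set $\Gamma$ of $N$ gates. Each gate $g$ has an ordered set $\mathrm{in}(g)$ of at most two input gates, and one gate $o$ is the output. For $y\in\mathbb F_p^\Gamma$ define $\mathrm{val}(y)\in\mathbb F_p^\Gamma$ by
$$\mathrm{val}_g(y)=y_g+\sum_{h\in\mathrm{in}(g)}\mathrm{val}_h(y).$$

Let $t=4k+1$. Let $W=\mathbb F_p^m$, where $m$ is least with $|W|>pN(t+1)$. For $g\in\Gamma$ and $1\le i\le t$ we will choose a linear form $\lambda_{g,i}\colon W\to\mathbb F_p$. Put $\lambda^-_{g,i}=\sum_{h\in\mathrm{in}(g)}\lambda_{h,i}$.

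A *position* is a pair $(g,j)$ with $0\le j\le t$. It has the following linear form on vectors $v=(v_1,\dots,v_t)\in W^t$:
$$\Lambda_{g,j}(v)=\sum_{i\le j}\lambda_{g,i}(v_i)+\sum_{i>j}\lambda^-_{g,i}(v_i).$$
Let $e_g$ be the unit vectors of $\mathbb F_p^\Gamma$. For a vector $c$ of coefficients indexed by positions, and for $1\le i\le t$, let
$$c^{(i)}=\sum_{(g,j):\,i\le j}c_{g,j}\,e_g+\sum_{(g,j):\,i>j}c_{g,j}\sum_{h\in\mathrm{in}(g)}e_h .$$
The part of $\sum c_{g,j}\Lambda_{g,j}$ that depends on $v_i$ is then the form $\sum_g c^{(i)}_g\lambda_{g,i}$.

**Lemma 8.** *The forms $\lambda_{g,i}$ can be chosen with the following property. If $c$ has at most $2k+1$ nonzero entries and all of $c^{(1)},\dots,c^{(t)}$ are nonzero, then $\sum_g c^{(i)}_g\lambda_{g,i}\neq0$ for more than $k$ indices $i$.*

*Proof.* Choose the forms uniformly and independently. For a fixed such $c$, the $t$ sums are independent uniform forms. Hence at least $t-k=3k+1$ of them vanish with probability at most $t^k|W|^{-(3k+1)}<|W|^{-(2k+1)}$. There are at most $(pN(t+1))^{2k+1}<|W|^{2k+1}$ vectors $c$. ∎

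Fix such forms. For $y\in\mathbb F_p^\Gamma$, the rule system $H_y$ has the following objects:

- a switch $(j,w)$ for each $1\le j\le t$ and $w\in W$;
- an atom $(g,j,s)$ for each position $(g,j)$ and $s\in\mathbb F_p$;
- for each gate $g$ and each $\bar s\in\mathbb F_p^{\mathrm{in}(g)}$, a *start rule* named $(g,\bar s)$:
$$\Big(g,\,0,\ y_g+\sum_{h}s_h\Big)\ \leftarrow\ \big((h,t,s_h)\big)_{h\in\mathrm{in}(g)};$$
- for each $g$, $1\le j\le t$, $s$ and $w$, a *step rule* named $(g,j,s,w)$:
$$\big(g,\,j,\ s+\lambda_{g,j}(w)-\lambda^-_{g,j}(w)\big)\ \leftarrow\ (g,j-1,s),\ (j,w).$$

The goal is $(o,t,0)$. There are $O(k^2N^2)$ objects, and their names do not depend on $y$. The system is linear if every gate has at most one input.

If exactly the switches $(1,0),\dots,(t,0)$ are on, then by induction $(g,j,s)$ is derivable if and only if $s=\mathrm{val}_g(y)$. In that case
$$\text{the goal is derivable}\iff \mathrm{val}_o(y)=0. \tag{1}$$

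The first component of an atom or rule is called its *gate*. For $\delta\in\mathbb F_p^\Gamma$, let $\pi_\delta$ be the permutation of the objects that fixes all switches and maps
$$(g,j,s)\mapsto(g,j,s+\delta_g),\qquad (g,j,s,w)\mapsto(g,j,s+\delta_g,w),\qquad (g,\bar s)\mapsto\big(g,(s_h+\delta_h)_h\big).$$
Given $y$ and $y'$, call $\delta$ *correct at $g$* if
$$\delta_g=y'_g-y_g+\sum_{h\in\mathrm{in}(g)}\delta_h.$$
If $\delta$ is incorrect somewhere, $\pi_\delta$ is not an isomorphism from $H_y$ to $H_{y'}$. The key lemma says that this cannot be detected from $k$ objects away from the errors.

**Lemma 9.** *Let $K$ be a set of at most $k$ objects. Suppose that $\delta_o=0$ and that $\delta$ is correct at the gate of every atom and rule in $K$. Then some goal-preserving isomorphism $H_y\to H_{y'}$ agrees with $\pi_\delta$ on $K$.*

*Proof.* Let $\eta=\mathrm{val}(y'-y)$. For $v\in W^t$ put $\theta_{g,j}=\eta_g+\Lambda_{g,j}(v)$, and consider the map
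$$\begin{aligned}
(j,w)&\mapsto(j,w+v_j), & (g,j,s)&\mapsto(g,j,s+\theta_{g,j}),\\
(g,\bar s)&\mapsto\big(g,(s_h+\theta_{h,t})_h\big), & (g,j,s,w)&\mapsto(g,j,s+\theta_{g,j-1},w+v_j).
\end{aligned}$$
It respects the bodies of all rules. It respects their heads because
$$\theta_{g,j}-\theta_{g,j-1}=\lambda_{g,j}(v_j)-\lambda^-_{g,j}(v_j)\qquad\text{and}\qquad\theta_{g,0}=y'_g-y_g+\sum_{h\in\mathrm{in}(g)}\theta_{h,t}.$$
So it is an isomorphism $H_y\to H_{y'}$, and it preserves the goal if $\theta_{o,t}=0$. It remains to choose $v$.

Let $J$ be the set of indices $j$ of the switches and step rules in $K$. Let $Z$ consist of the following positions:

- $(o,t)$;
- $(g,j)$ for each atom $(g,j,s)\in K$;
- $(g,j-1)$ for each step rule $(g,j,s,w)\in K$;
- $(h,t)$ for each start rule $(g,\bar s)\in K$ and each $h\in\mathrm{in}(g)$.

Then $|J|\le k$ and $|Z|\le2k+1$. With $\varepsilon=\delta-\eta$, it suffices to solve
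$$v_j=0\quad(j\in J),\qquad\qquad\Lambda_{g,j}(v)=\varepsilon_g\quad((g,j)\in Z).$$

Suppose this linear system has no solution. Then there is a vector $c$ supported on $Z$ such that $\sum c_{g,j}\Lambda_{g,j}$ does not depend on any $v_i$ with $i\notin J$, while $\sum c_{g,j}\varepsilon_g\ne0$.

If $(g,j)\in Z$ and $j<t$, then both $\delta$ and $\eta$ are correct at $g$, so $\varepsilon_g=\sum_{h\in\mathrm{in}(g)}\varepsilon_h$. Hence for every $i$,
$$\langle c^{(i)},\varepsilon\rangle=\sum c_{g,j}\,\varepsilon_g\ne0 .$$
Thus all $c^{(i)}$ are nonzero. By Lemma 8, the form $\sum c_{g,j}\Lambda_{g,j}$ depends on more than $k$ of the $v_i$. This contradicts $|J|\le k$. ∎

Let $G_y$ be $G(H_y)$ with all switches off, padded to $n$ nodes by isolated nodes. This is possible whenever $n\ge C k^2N^2$, for a constant $C$ that depends on $Q$ and $p$. All $G_y$ have the same node set. A node that belongs to an atom or rule inherits its gate. The other nodes have no gate, and $\pi_\delta$ fixes them.

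By Lemma 9, every generic view $f$ of arity at most $k$ satisfies
$$f^{G_y}(\bar u)=f^{G_{y'}}(\pi_\delta\bar u)\qquad\text{if $\delta_o=0$ and $\delta$ is correct at the gates of $\bar u$.} \tag{2}$$
For $\delta=0$ this says that **$f^{G_y}(\bar u)$ depends only on the coordinates $y_g$ at the gates of $\bar u$.**

### 3.2 Circuit programs

We use the Razborov–Smolensky bound [21, 22] in the following form. For distinct primes $p,q$ there is a constant $c$ such that the following holds for large $N$. If a circuit of size $S$ and depth $D$ with AND, OR, NOT and $\mathrm{MOD}_q$ gates tests whether the sum of $N$ bits is divisible by $p$, then $(c\log S)^D\ge\sqrt N$.

The *path circuit* has gates $1,\dots,N$, with $\mathrm{in}(1)=\emptyset$, $\mathrm{in}(g)=\{g-1\}$ for $g>1$, and $o=N$. It satisfies $\mathrm{val}_o(y)=\sum_g y_g$.

*Proof of Theorem 6(a).* Choose $p\ne q$ and the path circuit with $N=\Theta(\sqrt n)$. Let $y$ range over $\{0,1\}^N$. By (2), each bit of the initial state for $G_y$ depends on at most $k$ bits of $y$. It is therefore computed from $y$ by a circuit of constant size.

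Append the $t$ update circuits that turn on $(1,0),\dots,(t,0)$, and output the answer for the root. By (1), this circuit tests whether $p$ divides $\sum_g y_g$. It has polynomial size and depth $td+O(1)$. Hence $d=\Omega(\log n/\log\log n)$. ∎

### 3.3 Aggregate programs

Aggregates can count, so a different argument is needed. From now on let $p=2$ and $y=0$, and fix $y'$ with $\mathrm{val}_o(y')=1$. For $A\subseteq\Gamma$ let $\bar A$ consist of $o$, the gates in $A$, and their inputs.

A pair $(A,\delta)$ is *$0$-good* if $\delta_o=0$ and $\delta$ is correct on $A$. It is *$(r+1)$-good* if it is $0$-good and every gate $g$ has a *reply* $\delta^g$ that agrees with $\delta$ on $\bar A$ and makes $(A\cup\{g\},\delta^g)$ $r$-good.

**Lemma 10.** *If some pair $(\emptyset,\delta)$ is $r$-good and $n\ge Ck^2N^2$, then every aggregate program for $Q$ of arity $k$ and depth $d$ satisfies $td>r$.*

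*Proof.* Let $\varphi$ be a term of depth at most $r$ over generic views of arity at most $k$. We claim that
$$\varphi^{G_y}(\bar u)=\varphi^{G_{y'}}(\pi_\delta\bar u)$$
whenever $(A,\delta)$ is $r$-good and all gates of $\bar u$ lie in $A$. We use induction on $\varphi$, for all $r$ simultaneously. For atoms the claim is (2), and function application is immediate.

Consider $\mathrm{Agg}_x\,\psi$. Define a map $\rho$ on nodes by $\rho(x)=\pi_{\delta^g}(x)$ if $x$ has gate $g$, and $\rho(x)=x$ if $x$ has no gate. Each $\pi_{\delta^g}$ permutes the nodes with gate $g$, so $\rho$ is a bijection. Moreover $\pi_{\delta^g}\bar u=\pi_\delta\bar u$. By induction,
$$\psi^{G_y}(\bar u,x)=\psi^{G_{y'}}(\pi_\delta\bar u,\rho(x))$$
for all $x$, where any reply can be used if $x$ has no gate. The two multisets are therefore equal, which proves the claim.

Now turn on the switches $(1,0),\dots,(t,0)$. Substituting the update terms into each other expresses the answer for the root by a term of depth at most $td$ over the initial views. Its arguments are the root and the endpoints of the inserted edges, and none of these has a gate. If $td\le r$, the program gives the same answer from $G_y$ and from $G_{y'}$. This contradicts (1). ∎

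*Proof of Theorem 6(b).* We may assume $k\le\log n$. For large $n$ we can then use a path circuit with $N\ge n^{1/3}$. Let $y'=e_1$.

For a gate $c$, let $\delta[c]$ be $1$ on the gates before $c$ and $0$ on the others. It vanishes at $o$ and is correct everywhere except at $c$. If $I$ is an interval of gates disjoint from $A$, then all $\delta[c]$ with $c\in I$ agree on $\bar A$.

Removing one gate from an interval of length at least $2^{r+1}-1$ leaves an interval of length at least $2^r-1$. By induction on $r$, the pair $(A,\delta[c])$ is thus $r$-good whenever $c$ lies in an interval disjoint from $A$ of length at least $2^{r+1}-1$. Lemma 10 gives $(4k+1)d\ge\lfloor\log_2(N+1)\rfloor$. ∎

For part (c) we need a circuit in which the error cannot be located by binary search.

**Lemma 11.** *For every $r\ge2$ there is a sum circuit over $\mathbb F_2$ with $O(r^3\log^2r)$ gates, and a vector $y'$ with $\mathrm{val}_o(y')=1$, for which some pair $(\emptyset,\delta)$ is $r$-good.*

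*Proof.* Let $L=r+1$, and let $M_1,\dots,M_L$ be invertible $b\times b$ matrices over $\mathbb F_2$. Block $0$, also called layer $0$, consists of $b$ gates without inputs. For $i\ge1$, block $i$ computes layer $i$ from layer $i-1$ by multiplication with $M_i$. It uses a chain of at most $b$ gates for each coordinate, and layer $i$ consists of the last gates of these chains. The output is the first gate of layer $L$. There are at most $N_0=b+Lb^2$ gates, and each gate $g$ computes a linear form $\ell_g$ of layer $0$.

For $1\le c\le L$, call a gate *left* if it lies in a block before $c$. Call it *right* if it lies in layer $c$ or in a block after $c$. We want the following property.

> $(*)$ For no $c$ is a nonzero form both a sum of at most $3r+1$ forms of left gates and a sum of at most $3r+1$ forms of right gates.

Choose the matrices uniformly and independently. Fix $c$ and all matrices except $M_c$. A sum of left forms is then a fixed form of layer $c-1$, since the earlier matrices are invertible. A sum of right forms is a fixed form of layer $c$. If both are nonzero, they coincide with probability $1/(2^b-1)$. So $(*)$ fails with probability at most $L(N_0+1)^{6r+2}/(2^b-1)$. This is less than $1$ for a suitable $b=O(r\log r)$.

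Fix matrices satisfying $(*)$ and a vector $x$ with $\ell_o(x)=1$. Let $y'$ equal $x$ on layer $0$ and vanish elsewhere. For $1\le c\le L$ and $z$ with $\ell_o(z)=1$, define
$$\delta[c,z]_g=\begin{cases}\ell_g(x)&\text{if $g$ lies in a block before $c$,}\\ \ell_g(x+z)&\text{otherwise.}\end{cases}$$
This vector vanishes at $o$ and is correct outside block $c$.

We reply with vectors $\delta[c,z]$, where $c$ is the last block containing no gate of $A$. As long as $|A|\le r$, we have $c\ge1$. We start with $\delta[L,x]$. If the next gate is outside block $c$, we keep the current vector.

Otherwise the last free block becomes some $c'<c$. The at most $3r+1$ gates of the current set $\bar A$ are all left or right with respect to $c$. By $(*)$, the spans of their left forms and of their right forms intersect trivially. So there is a $z'$ with $\ell_h(z')=0$ for all left $h\in\bar A$ and $\ell_h(z')=\ell_h(z)$ for all right $h\in\bar A$. Then $\delta[c',z']$ agrees with $\delta[c,z]$ on $\bar A$, and it is our reply. ∎

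*Proof of Theorem 6(c).* Apply Lemma 11 with $r=(4k+1)d$. By Lemma 10 we must have $n<Ck^2N^2=O(r^8\log^4r)$. Hence $kd=\Omega(n^{1/9})$. ∎

## 4 Maintaining Forward Queries

We now determine which forward queries Theorem 6 applies to, and prove upper bounds for each case.

Trees are finite and have their edges directed away from the root. A tree is *accepted* by $Q$ if its root is selected. It is *minimal* if it is accepted, but is no longer accepted after the removal of any non-root leaf. A *twig* is a non-leaf node all of whose children are leaves.

The *Strahler number* of a leaf is $0$. That of an inner node is the maximum over its children, plus one if this maximum is attained at least twice. A tree whose root has Strahler number $s\ge1$ has at least $2^{s-1}$ twigs. Hence every forward query is of exactly one of the following kinds:

- *thin*, if its minimal trees have boundedly many twigs;
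- *nested*, if it is not thin but its minimal trees have bounded Strahler number;
- *branching*, if its minimal trees have unbounded Strahler number.

**Theorem 12.** *Let $Q$ be a forward query.*

*(a) If $Q$ is thin, then it is in DynFO and has an aggregate program of constant cost.*

*(b) If $Q$ is nested, then the optimal cost of an aggregate program for $Q$ is $\Theta(\log n)$.*

*(c) If $Q$ is branching, then the optimal cost is $\Omega(n^{1/9})$ and $O(n)$.*

*In cases (b) and (c), $Q$ has no circuit program of constant arity and depth. The upper bounds hold on all graphs under insertions and deletions.*

A transitive closure of fixed arity can be written as a term of depth $O(\log n)$. So branching queries cannot be maintained by fixed aggregate terms even if these may use transitive closure operators.

We use the following description of $Q$. A *type* is a set of predicates closed under the rules of the first form. Types form a finite lattice $\mathbb T$ with least element $\bot$. Let $\mathrm{step}_\sigma(\tau)$ be the least type containing every $P$ that has a rule $P(x)\leftarrow E_\sigma(x,x'),P'(x')$ with $P'\in\tau$. The sets of predicates derived at the nodes are the least solution of
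$$\mathrm{type}(u)=\bigvee_{(u,\sigma,v)\in E}\mathrm{step}_\sigma(\mathrm{type}(v)).$$
Types can only grow along homomorphisms, and $\mathrm{type}(u)$ is attained by a finite unfolding of the graph at $u$. Thus $u$ is selected if and only if some minimal tree maps homomorphically into the graph with its root mapped to $u$.

### 4.1 Gadgets from minimal trees

A *context* is a tree in which one or two non-root leaves are marked as holes. It computes a monotone function from the types placed at its holes to the type of its root.

**Lemma 13.** *A nested query simulates linear rule systems. A branching query simulates all rule systems.*

*Proof.* Let $T$ be a minimal tree. Color each non-root node $u$ by the pair $(\mathrm{type}(u),F_u)$. Here $F_u$ is the function of the context obtained by deleting the proper descendants of $u$ and making $u$ a hole. The number of colors is bounded in terms of $Q$.

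*Step 1: finding contexts that can be repeated.*

Suppose $Q$ is nested. By minimality, each child of a node contributes a predicate that no sibling contributes, so degrees are bounded. If $T$ has sufficiently many twigs, some path therefore contains two non-root nodes $u$ above $u_1$ of the same color, where $u$ has at least two non-leaf children. Let $C$ be the context with root $u$ and hole $u_1$, and let $f_1$ be its function. It contains a twig $z$ that is not on the path to the hole.

Suppose instead that $Q$ is branching. We claim that, for a suitable $T$, some non-root node $u$ has two incomparable proper descendants $u_1,u_2$ of its own color. Indeed, a tree with $c$ colors and no such node has Strahler number less than $c$. This follows by induction on $c$: the nodes of the root's color lie on one path, and the subtrees hanging off that path have fewer colors.

Let $B$ be the function of the context with root $u$ and holes $u_1,u_2$. Put $f_1(\tau)=B(\tau,\mathrm{type}(u))$ and $f_2(\tau)=B(\mathrm{type}(u),\tau)$. Again let $C$ be the context with root $u$ and the single hole $u_1$, which computes $f_1$. By minimality $\mathrm{type}(u)\ne\bot$, so $u_2$ is not a leaf. Its subtree thus contains a twig $z$ of $C$ that is not on the path to the hole.

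*Step 2: finding truth values.*

In both cases put $\tau_1=\mathrm{type}(u)$ and $F=F_u$. Let $\mathcal S$ be the finite semigroup generated by $f_1$, or by $f_1$ and $f_2$. Every $f\in\mathcal S$ is computed by a context. Since the colors coincide, it satisfies
$$f(\tau_1)=\tau_1\qquad\text{and}\qquad F\circ f=F.$$

Let $e\in\mathcal S$ be an idempotent whose image is as small as that of any member of $\mathcal S$. Then $ef_ie$ permutes the image of $e$, so $(ef_ie)^{a}=e$ for some $a\ge2$. The element $h_i=(ef_ie)^{a-1}$ satisfies $ef_ih_i=e$.

Let $f^-$ be the function of $C$ with one leaf of $z$ removed, and put $\tau_0=e(f^-(\tau_1))$. Then $\tau_0\le\tau_1$ and $e(\tau_0)=\tau_0$. The type $F(\tau_1)$ contains the goal predicate. The type $F(\tau_0)=F(f^-(\tau_1))$ does not, by minimality of $T$.

*Step 3: the gadgets.*

The root of a rule gadget is identified with the head, and its holes with the body atoms.

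- The top gadget is the context of $F$.
- The switch gadget is the twig $z$ with its leaves. Its missing edge is the one removed in Step 2.
- A fact uses the subtree of $T$ at $u$.
- A unary rule uses a context for $e$.
- A guarded rule uses a context for $e$, then $C$, then a context for $h_1$. In the middle copy of $C$, the twig $z$ and its leaves are replaced by the shared switch gadget.
- A binary rule uses a context for $B'(\tau,\tau')=e(B(h_1(\tau),h_2(\tau')))$.

If its switch is on, the guarded gadget computes $ef_1h_1=e$. If it is off, the gadget maps every type $\tau\le\tau_1$ to a type at most $e(f^-(\tau_1))=\tau_0$. For binary rules we have $B'(\tau,\tau_1)=B'(\tau_1,\tau)=e(\tau)$.

The type of an atom is the join of the contributions of its rules. By induction along the acyclic system, derivable atoms have type $\tau_1$ and all other atoms have type at most $\tau_0$. Hence the root is selected exactly when the goal is derivable. ∎

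Lemma 13 and Theorem 6 give all lower bounds of Theorem 12.

### 4.2 Upper bounds

*Proof of Theorem 12(a).* Let $\mathrm{loc}(u)$ be the join of $\mathrm{step}_\sigma(\bot)$ over the labels $\sigma$ of edges leaving $u$. Define an unlabeled graph $G^\times$ on two copies of $V\times\mathbb T$, with edges

- $(u,\tau)\to(u,\tau')^\circ$ if $u$ has an outgoing edge and $\tau\le\mathrm{loc}(u)\vee\tau'$;
- $(u,\tau')^\circ\to(v,\tau'')$ if $\tau'\le\mathrm{step}_\sigma(\tau'')$ for some $(u,\sigma,v)\in E$.

Let $Y_0(u,\tau)$ hold if $\tau=\bot$. Let $Y_{i+1}(u,\tau)$ hold if $(u,\tau)$ reaches in $G^\times$ some $(u',\tau')$ with
$$\tau'\le\bigvee\{\mathrm{step}_\sigma(\tau''):(u',\sigma,v)\in E,\ Y_i(v,\tau'')\}.$$
By induction, $Y_i(u,\tau)$ implies $\tau\le\mathrm{type}(u)$.

Conversely, $Y_i(u,\tau)$ holds if a tree with at most $i$ twigs and root type $\tau$ maps to $u$. This is clear for a single node. In a larger tree, descend from the root as long as the current node has exactly one non-leaf child. This descent gives a path in $G^\times$. At its end, every child's subtree has fewer than $i$ twigs, so induction applies.

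Since $Q$ is thin, it is therefore first-order definable from $G$ and reachability in $G^\times$. The graph $G^\times$ has no edges when $G$ has none. Modifying an edge from $u$ to $v$ changes only edges between copies of $u$ and $v$, in a first-order definable way. Reachability is in DynFO [4], and hence so is $Q$.

For the aggregate program we use walk generating functions, as in [14]. Let $M$ be the adjacency matrix of $G^\times$, and let $R=(I-XM)^{-1}$ over $\mathbb Q(X)$. An entry of $R$ is nonzero if and only if there is a corresponding path. The constant-size blocks of $R$ form a generic view of arity two.

A modification adds to $M$ a matrix $\Delta$ supported on the set $S$ of copies of $u$ and $v$. The new inverse is
$$R+R_{\cdot,S}\,X\Delta\,(I-R_{S,S}\,X\Delta)^{-1}R_{S,\cdot}\,.$$
The inner matrix is invertible because it equals $I$ at $X=0$. Each new block is a function of $\Delta$ and of constantly many old blocks, so the update has constant depth. ∎

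For the other cases, say that a query is *computed in $T$ stages* if it results from the input by $T$ successive first-order definitions of bounded depth and arity. The next lemma trades arity for depth by anticipating modifications, in the spirit of [5, 15].

**Lemma 14.** *If a query is computed in $T$ stages, then for every $\ell\ge1$ it has an aggregate program of arity $2\ell+O(1)$ and depth $O(\lceil T/\ell\rceil)$, all of whose updates are first-order.*

*Proof.* Let $D=\lceil T/\ell\rceil$ and pad to $\ell D$ stages. Let $R_i(G)$ denote the relations after stage $i$, including the input. For $0\le j\le\ell$ and every sequence $\alpha$ of $j$ modifications, store $R_{(\ell-j)D}(\alpha(G))$. The endpoints in $\alpha$ are additional arguments, so these are generic views.

Suppose a modification $\beta$ occurs. For $j<\ell$, the new data for $\alpha$ is obtained in $D$ stages from the old data for the sequence $\beta\alpha$. For $j=\ell$, it is read off the input. ∎

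*Proof of the upper bounds in Theorem 12(b) and (c).* Naive evaluation computes every forward query in $O(n)$ stages. This gives (c).

For (b), let $Z_0=\emptyset$ and
$$\mathrm{side}_i(u)=\bigvee\{\mathrm{step}_\sigma(\tau):(u,\sigma,v)\in E,\ Z_i(v,\tau)\}.$$
Consider the graph with an edge $(u,\tau)\to(v,\tau')$ whenever $\tau\le\mathrm{side}_i(u)\vee\mathrm{step}_\sigma(\tau')$ for some $(u,\sigma,v)\in E$. Let $Z_{i+1}(u,\tau)$ hold if $(u,\tau)$ reaches in this graph some $(u',\tau')$ with $\tau'\le\mathrm{side}_i(u')$.

As before, $Z_i(u,\tau)$ implies $\tau\le\mathrm{type}(u)$. In a tree of Strahler number at most $i$, the nodes of Strahler number $i$ form a possibly empty path from the root. So by induction $Z_{i+1}(u,\tau)$ holds whenever such a tree with root type $\tau$ maps to $u$.

A nested query is thus defined by a constant number of nested reachability tests. It lies in NL, and repeated squaring computes it in $O(\log n)$ stages. Lemma 14 now applies. ∎

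Up to constant factors, Lemma 14 matches Theorem 6(b) at every arity from a sufficiently large constant to $\log n$.

**Corollary 15.** *For every NRE $r$, the query $\langle r\rangle$ is thin or nested. In the first case $r$ is in DynFO. In the second case its optimal cost is $\Theta(\log n)$.*

*Proof.* Repeated squaring computes $r$ in $O(\log n)$ stages. By Lemma 14 and Theorem 12(c), $\langle r\rangle$ is not branching. The rest follows from Theorem 12 and Fact 3. ∎

## 5 Non-Generic Programs and Product Graphs

A program that sees the names of the nodes can compute $\mathrm{val}_o(y)$ during its initialization, so the graphs of Section 3 do not defeat it. The boundaries of Theorem 12 nevertheless remain meaningful for such programs.

**Theorem 16.** *A nested query is in $\mathrm{DynFO}^+$ if and only if every NL query is. A branching query is in $\mathrm{DynFO}^+$ if and only if every polynomial-time query is.*

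*Proof.* Nested queries are in NL and all forward queries are in P. This gives one direction of each statement.

For the other direction, consider a Boolean NL query on a domain of size $n$. Introduce two switches for each possible input tuple, one for its presence and one for its absence. The time-stamped configurations of a logspace machine for the query are the atoms of a linear rule system. Accepting configurations are facts. A transition gives a rule whose head is the earlier configuration, and which is guarded if the transition reads an input bit. The goal is the initial configuration.

For a polynomial-time query, take instead a polynomial-time constructible circuit of fan-in two with negations only at the inputs. Disjunctions give unary rules, conjunctions give binary rules, and literals give guarded rules whose body atom is a fact.

By Lemma 13, in both cases the answer is the answer of $Q$ for the root of a graph of polynomial size. We pad this graph and represent its nodes by tuples. The precomputation builds the graph for the empty input and runs the program for $Q$ while inserting its edges. Afterwards each modification of the input changes two edges, and is handled by composing two first-order updates. For a non-Boolean query, run one copy for each output tuple. ∎

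Recall from [18] that the product of two labeled graphs has an edge from $(u_1,u_2)$ to $(v_1,v_2)$ if the factors have edges from $u_1$ to $v_1$ and from $u_2$ to $v_2$ with the same label. Reachability in the product is the extended conjunctive regular path query that asks for two equally labeled paths.

**Theorem 17.** *Reachability in the product of an acyclic labeled graph and an undirected labeled path is in $\mathrm{DynFO}^+$ if and only if every NL query is.*

*Proof.* The problem is in NL. Conversely, take a linear rule system as in the previous proof, with switches $1,\dots,m$. The path has nodes $0,\dots,m$. Its edge between $i-1$ and $i$ has the label $(i\bmod2,\,b_i)$, where $b_i=1$ if switch $i$ is on and $b_i=0$ otherwise. At every node, the first component of a label determines the direction of the next step.

The acyclic factor contains the atoms and a sink. For a rule $\alpha\leftarrow\beta,i$ it has a chain of $2i$ steps from $\alpha$ to $\beta$. The first components of their labels are the parities of $1,\dots,i,i,\dots,1$. Each step allows both second components, except for the two middle steps, which require $1$. While this chain is traversed, the other factor must walk from $0$ to $i$ and back. It can do so exactly if switch $i$ is on.

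A unary rule is a chain of two steps that allow the labels $(1,0)$ and $(1,1)$. A fact is such a chain to the sink. Then $(\text{goal},0)$ reaches $(\text{sink},0)$ if and only if the goal is derivable. Changing a switch relabels one edge of the path, which takes constantly many modifications. The rest is as in Theorem 16. ∎

## 6 Conclusion

One test of length two under a Kleene star already makes a graph query impossible to maintain from generic views in constant depth, whatever their arity. For forward monadic Datalog we located this boundary exactly. The same boundary separates queries in DynFO from queries that are as hard to maintain as all of NL.

The main remaining question is whether node names help. By Theorem 16 it is a question about NL as a whole.

**Open problem 1.** Prove that $(a[bc])^*$ is not in $\mathrm{DynFO}^+$.

Our lower bounds apply to every language that can express $(a[bc])^*$. The classification, however, uses that queries only look forward, so that sharing a switch creates no new matches.

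**Open problem 2.** Extend Theorem 12 to queries that can follow edges backwards.

Theorem 17 leaves open the product of two undirected labeled paths, which is mentioned in [18].

**Open problem 3.** Can reachability in the product of two undirected labeled paths be maintained in DynFO?
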